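# On the Inclusion Problem for Regular Expressions with Backreferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *rewb* is a regular expression that may capture a factor of its input and refer to it later. *Deterministic* rewbs were proposed by Freydenberger and Schmid as a fragment suited to static analysis, but their inclusion problem was known to be decidable only when captures and references stay outside Kleene stars. We show that the general problem is undecidable. It remains so when either side is a fixed expression with a single capture, and it becomes decidable when either side has none. We also treat a second restriction, namely rewbs over a one-letter alphabet. There we prove that universality, cofiniteness and regularity are undecidable. Some of the proofs build on Nogami and Terauchi's use of captured references to compute polynomials.

## 1 Introduction

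A regular expression with backreferences, or *rewb*, can name a factor of the input by a *capture* $(_i\,\cdot\,)_i$ and demand a copy of it by a *reference* $\backslash i$. The *inclusion problem* asks whether $L(\alpha)\subseteq L(\beta)$ for given rewbs $\alpha$ and $\beta$.

**Example 1.** Let $\alpha=(_1a^*)_1\,b\,\backslash1\,b$ and $\beta=(_1a^*)_1\,b\,\backslash1\,a^*b$. Then $L(\alpha)=\{a^nba^nb\mid n\ge0\}$ is included in $L(\beta)=\{a^mba^nb\mid m\le n\}$. Both rewbs are *deterministic*: in a left-to-right match, the next input letter always tells which part of the expression to use.

For unrestricted rewbs over two letters, even universality is undecidable [8]. Freydenberger and Schmid [9] introduced deterministic rewbs to recover the good behavior of deterministic regular expressions. They put inclusion in PSPACE for deterministic rewbs with no capture or reference under a star. The general deterministic case is not settled there, and we know of no later solution. Our first main result settles it negatively.

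Our first construction resembles one in the work of Nogami and Terauchi [13] on expressive power. They treat a reference as an instruction to walk over a stored string, and keep track of unfinished walks by markers. In their automaton the markers are nested, which places every rewb among the indexed languages. We observe that when one rewb reads the output of another, its captures act as markers into the string stored by the other, and these markers need not be nested. Two of them give two counters.

A second idea in [13] is that references inside captures can tabulate polynomials. We use it to move the computation to the left-hand side of the inclusion, and also to treat one-letter alphabets, to which the proof in [8] does not apply. Our contributions are as follows.

- **(a)** Inclusion of deterministic rewbs is undecidable, even if $\alpha$ is fixed and has one capture, $\beta$ has two labels, and no reference is captured. (Section 4, Theorem 8)
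- **(b)** It is also undecidable if $\beta$ is fixed and has one capture. (Section 5, Theorem 11)
- **(c)** It is decidable if $\alpha$ or $\beta$ has no label. (Section 6, Theorem 13)
- **(d)** Over one letter, universality, cofiniteness and regularity of rewbs are undecidable. (Section 7, Theorem 17)

By (c), the fixed expressions in (a) and (b) have as few captures as possible. Table 1 summarizes (a)–(c).

Section 2 reviews related work and Section 3 gives the definitions. Sections 4–7 prove the four results in order, and Section 8 lists what remains open. Proofs of auxiliary lemmas are in the Appendix.

## 2 Related Work

We begin with rewbs. They go back to Aho [3], and were formalized by Câmpeanu et al. [6] and, through ref-words, by Schmid [16]. We follow the latter, as do [9, 13]. Freydenberger [8] proved that universality, cofiniteness and regularity are undecidable with one variable. His expressions are nondeterministic and use at least two letters.

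Freydenberger and Schmid [9] extended the determinism of Brüggemann-Klein and Wood [5] to rewbs, and proved that disjointness of deterministic rewbs is undecidable. This does not decide the status of inclusion, since they also show that the class is not closed under complement. The obstacle is that a reference which fails to match rejects the input. The right-hand side of an inclusion therefore cannot use a reference as an equality test.

We next list the techniques that we borrow.

- Computing polynomial lengths with captured references appears in [9] for squares and in [13] for a cubic.
- Encoding a counter machine by a map that is affine on residue classes is due to Minsky [12] and Conway [7].
- Turning Post's correspondence problem (PCP) [15] into an inequality by squaring is standard for probabilistic and weighted automata [14].
- Lemma 12 is a variant of the argument by which [9] proves non-expressibility: a long reference forces a long stretch of input.
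- Lemma 16 is the classical proof that universality of linear grammars is undecidable (see [4]).

For comparison, inclusion is undecidable for very simple deterministic pushdown automata [10]. That proof pops a word in reverse order, an operation that references do not provide.

## 3 Preliminaries

We write $[k]=\{1,\dots,k\}$, and $\alpha^m$ for the concatenation of $m$ copies of $\alpha$.

**Definition 2.** The *$k$-rewbs* over $\Sigma$ are given by
$$\alpha::=\varepsilon\mid c\mid\backslash i\mid\alpha\alpha\mid\alpha+\alpha\mid\alpha^*\mid(_i\,\alpha\,)_i\qquad(c\in\Sigma,\ i\in[k]),$$
where the *label* $i$ may not occur inside $(_i\cdots)_i$. Different captures may have the same label. A reference is *captured* if it lies inside a capture.

Read $\alpha$ as an ordinary regular expression in which $\backslash i$ is a symbol $i$, and $(_i$ and $)_i$ are brackets $[_i$ and $]_i$. The words of this regular language are the *ref-words* of $\alpha$.

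A ref-word is evaluated from left to right. Each label has a *value*, initially $\varepsilon$. A letter outputs itself, and a reference $i$ outputs the value of $i$. At $]_i$, the value of $i$ becomes the output produced since the matching $[_i$. The language $L(\alpha)$ is the set of outputs of the ref-words of $\alpha$. A $0$-rewb is an ordinary regular expression.

To define determinism, give distinct marks to all occurrences of letters, references and brackets in $\alpha$. A *step* is a string $\gamma\chi$, where $\gamma$ is a possibly empty string of marked brackets and $\chi$ is a marked letter or reference. Every marked ref-word is a sequence of steps followed by a string of brackets.

**Definition 3** ([9]). A rewb is *deterministic* if the following holds for any two marked ref-words that begin with the same sequence $\pi$ of steps.

- (i) Suppose they continue with steps $\gamma\chi$ and $\gamma'\chi'$. If $\chi$ or $\chi'$ is a reference, or both are occurrences of the same letter, then $\gamma\chi=\gamma'\chi'$.
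- (ii) If both contain only brackets after $\pi$, then they are equal.

The following fragment spares us from checking this definition repeatedly.

**Definition 4.** Let $\Lambda$ range over rewbs containing neither $+$ nor $*$. The *plain* rewbs over $\{a,b\}$ are given by
$$P::=\Lambda\mid PP\mid aP+bP\mid(aP)^*b\mid(_i\,a^*)_i\,b.$$

**Lemma 5.** *Every plain rewb is deterministic* (see Appendix A).

In a plain rewb, the two options at each $+$ or $*$ continue with different letters. Hence there is at most one way to match a given input, and we will simply follow it.

**Theorem 6** ([13], with [2]). *From a rewb $\alpha$ one can construct an indexed grammar generating $L(\alpha)$.*

Indexed languages are effectively closed under intersection with regular languages and under finite-state transductions. Their emptiness [1] and finiteness [11] problems are decidable.

A PCP instance is a list of pairs $(u_1,v_1),\dots,(u_r,v_r)$ of nonempty words over $\{1,2\}$. A *solution* is a nonempty sequence $i_1,\dots,i_n$ with $u_{i_1}\cdots u_{i_n}=v_{i_1}\cdots v_{i_n}$. Existence of a solution is undecidable [15].

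## 4 Inclusion is undecidable for a fixed left-hand side

The left-hand side will capture one number and print the same *block* $a^nb$ again and again. The right-hand side stores a number $c\le n$ as the value $a^{n-c}$, which marks a position in the block. Referring to this value at the start of a block always succeeds and leaves $a^cb$ to be read. The right-hand side can thus inspect $c$ with ordinary letters.

Moving the marker is less direct, because the new value cannot be captured around a reference to the old one. We take complements twice instead. We capture the rest of one block, refer to that capture in the next block, and capture the rest again.

Two further difficulties come from determinism. The expression cannot jump out of a loop when a counter overflows, and it cannot carry a control state from one iteration of a star to the next. We avoid both by simulating a stateless map on numbers for which multiples of $d$ are harmless.

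**Lemma 7.** *There are $d\ge2$, natural numbers $m_r,e_r$ $(0\le r<d)$ with $m_0=e_0=0$, and a set $H\subseteq\{1,\dots,d-1\}$ with the following property. Let $g(dy+r)=m_ry+e_r$. It is undecidable, given $x_0$, whether some iterate $g^j(x_0)$, $j\ge0$, has its residue modulo $d$ in $H$* (see Appendix B).

**Theorem 8.** *There is a deterministic $1$-rewb $\alpha_0$ over $\{a,b\}$, with a single capture, such that $L(\alpha_0)\subseteq L(\beta)$ is undecidable for deterministic $2$-rewbs $\beta$ without a captured reference.*

Fix the data of Lemma 7. Let $T=(\backslash1)^d\,b$ and
$$\alpha_0=(_1a^*)_1\,b\;T^4\,\bigl(a\,(aT^4)^*\,b\,T^5\,(aT^4)^*\,b\,T^4\bigr)^*\,b.$$
For a multiple $n$ of $d$, write $B=a^nb$ and
$$\rho(k,l)=(aB^4)^k\,b\,B^5\,(aB^4)^l\,b\,B^4.$$
Then $L(\alpha_0)$ consists of the words
$$a^{n/d}b\;B^4\;a\rho(k_1,l_1)\cdots a\rho(k_t,l_t)\;b\tag{$*$}$$
for all such $n$ and all $t,k_i,l_i\ge0$.

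Given $x_0$, we define $\beta$ by the following rules. Here $j\in\{1,2\}$, and $P,Q_0,Q_1,\dots$ stand for arbitrary plain rewbs.

1. $S=a^*b$ and $C_j=(_j\,a^*)_j\,b$.
2. $\mathrm{Add}_j^m=\backslash j\;C_j\;\backslash j\;Y_m$, where $Y_0=C_j$ and $Y_{i+1}=aY_i+b\,(_j\,\varepsilon)_j$.
3. $\mathrm{Sub}_j^m(P;Q_0,\dots,Q_{m-1})=\backslash j\;X_0$, where $X_i=aX_{i+1}+b\,S\,Q_i$ for $i<m$, and $X_m=C_j\;\backslash j\;C_j\;P$.
4. For $r\in H$, $W_r=b$. For $r\notin H$,
$$W_r=C_1\,\mathrm{Add}_1^{e_r}\,\bigl(a\;\mathrm{Sub}_2^1(\mathrm{Add}_1^{m_r};S^2)\bigr)^*\,b\;\mathrm{Sub}_2^1(C_1C_2;S^2).$$
5. $\mathrm{Round}=\bigl(a\;\mathrm{Sub}_1^d(\mathrm{Add}_2^1;S^2,\dots,S^2)\bigr)^*\,b\;\mathrm{Sub}_1^d(W_0;W_0,\dots,W_{d-1})$.
6. $\beta=S\,C_1C_2\,\mathrm{Add}_1^{x_0}\,(a\;\mathrm{Round})^*\,b$.

Both $\alpha_0$ and $\beta$ are plain, and neither has a captured reference.

We say that *counter $j$ equals $c$*, where $0\le c\le n$, if label $j$ has the value $a^{n-c}$. On a whole block, $S$ does nothing and $C_j$ sets counter $j$ to $0$. Rules 2 and 3 provide addition and guarded subtraction. The loop in rule 5 divides counter 1 by $d$ and puts the quotient in counter 2. The last factor of rule 5 branches on the remainder $r$, and $W_r$ then computes $g$. If the input ends either loop too early, both counters are reset.

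Two lemmas make this precise (see Appendix C).

**Lemma 9.** *Suppose that counter $j$ equals $c$ and that the remaining input begins with $B^2$.*

- *(a) $\mathrm{Add}_j^m$ reads exactly $B^2$ and sets counter $j$ to $\min(c+m,n)$.*
- *(b) $\mathrm{Sub}_j^m(P;Q_0,\dots,Q_{m-1})$ first reads exactly $B^2$. If $c\ge m$, it sets counter $j$ to $c-m$ and continues with $P$. Otherwise it leaves the counter unchanged and continues with $Q_c$.*

*The other counter is unchanged in both cases.*

**Lemma 10.** *Suppose that the counters are $(x,0)$, where $x=dy+r$ and $0\le r<d$, and that the remaining input begins with $\rho(k,l)$.*

- *(a) If $k\ge y$ and $r\in H$, then $\mathrm{Round}$ matches no prefix of the remaining input.*
- *(b) Otherwise $\mathrm{Round}$ reads exactly $\rho(k,l)$ and leaves the counters $(x',0)$. Here $x'=\min(g(x),n)$ if $k,l\ge y$, and $x'=0$ if not.*

**Proof of Theorem 8.** On a word $(*)$, the prefix $S\,C_1C_2\,\mathrm{Add}_1^{x_0}$ of $\beta$ reads $a^{n/d}b\,B^4$ and leaves the counters $(\min(x_0,n),0)$.

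Suppose that no iterate of $x_0$ has its residue in $H$. We claim that between rounds the counters are $(x,0)$, where $x$ is an iterate of $x_0$ or a multiple of $d$. This holds initially because $d$ divides $n$.

Such an $x$ has its residue outside $H$, since $0\notin H$. So Lemma 10(b) applies, and $x'\in\{0,n,g(x)\}$. Since $g$ maps multiples of $d$ to $0$, the claim is preserved. Hence every round is matched, and $\beta$ accepts every word $(*)$.

Conversely, let $g^j(x_0)$ be the first iterate whose residue is in $H$. Take a multiple $n$ of $d$ that is at least $x_0,\dots,g^j(x_0)$. Take $t=j+1$ and $k_i=l_i=n$ for all $i$. By Lemma 10(b), the counters after $j$ rounds are $(g^j(x_0),0)$. The next letter is $a$, so $\beta$ must start another round, which fails by Lemma 10(a). This word is in $L(\alpha_0)\setminus L(\beta)$.

Lemmas 5 and 7 complete the proof. ∎

## 5 Inclusion is undecidable for a fixed right-hand side

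In Section 4 the right-hand side did all the work. We now let the left-hand side compute two numbers, and ask the right-hand side only to compare them as in Example 1. A comparison suffices because integers $U$ and $V$ are distinct exactly when $2UV+1\le U^2+V^2$. The squares and the product are tabulated with captured references, as the cubic is in [13].

**Theorem 11.** *There is a deterministic $1$-rewb $\beta_0$ over $\{a,b\}$, with a single capture, such that $L(\alpha)\subseteq L(\beta_0)$ is undecidable for deterministic $6$-rewbs $\alpha$.*

**Proof.** Let
$$\beta_0=(a\,a^*b)^*\,b\;(_1a^*)_1\,b\;\backslash1\,a^*b.$$
This rewb is plain, and
$$L(\beta_0)=\{z\,b\,a^mb\,a^{m'}b\mid z\in(a^+b)^*,\ m\le m'\}.$$
A word has at most one factorization $z\,b\,a^mb\,a^{m'}b$ with $z\in(a^+b)^*$.

Take a PCP instance. Let $\mathrm{val}(w)$ be the value of $w\in\{1,2\}^*$ in base $3$; this map is injective. For an index sequence $i_1,\dots,i_n$, put
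$$U=\mathrm{val}(u_{i_1}\cdots u_{i_n}),\qquad V=\mathrm{val}(v_{i_1}\cdots v_{i_n}).$$
Labels $1,\dots,5$ will hold words of $a$'s of lengths $U,\ V,\ U^2,\ V^2,\ UV$. This is correct initially, when all five numbers are $0$.

Appending an index $i$ replaces $U$ by $pU+c$ and $V$ by $qV+e$, where
$$p=3^{|u_i|},\quad c=\mathrm{val}(u_i),\quad q=3^{|v_i|},\quad e=\mathrm{val}(v_i).$$
Write $[j\leftarrow\varphi]$ for $(_6\,\varphi)_6\,(_j\,\backslash6)_j$. This is a legal rewb even when $\varphi$ refers to $j$. Let $\mathrm{Upd}_i$ be the concatenation, in this order, of
$$\begin{aligned}
&[3\leftarrow(\backslash3)^{p^2}(\backslash1)^{2pc}a^{c^2}],\qquad[4\leftarrow(\backslash4)^{q^2}(\backslash2)^{2qe}a^{e^2}],\\
&[5\leftarrow(\backslash5)^{pq}(\backslash1)^{pe}(\backslash2)^{qc}a^{ce}],\\
&[1\leftarrow(\backslash1)^pa^c],\qquad[2\leftarrow(\backslash2)^qa^e].
\end{aligned}$$
The first three assignments read the old values of labels $1$ and $2$. Expanding $(pU+c)^2$, $(qV+e)^2$ and $(pU+c)(qV+e)$ shows that $\mathrm{Upd}_i$ updates all five labels correctly. It outputs only $a$'s.

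Let $F_r=b\,a\,\mathrm{Upd}_r\,b$, and let $F_i=aF_{i+1}+b\,a\,\mathrm{Upd}_i\,b$ for $i<r$. Thus $aF_1$ selects an index $i$ by the prefix $a^ib$, performs $\mathrm{Upd}_i$, and outputs a word in $(a^+b)^2$. Put
$$\alpha=aF_1\,(aF_1)^*\,b\;a\,\backslash5\,\backslash5\,b\;\backslash3\,\backslash4\,b.$$
This rewb is plain. Its ref-words correspond to the nonempty index sequences, and each outputs a word
$$z\,b\,a^{2UV+1}b\,a^{U^2+V^2}b\qquad\text{with }z\in(a^+b)^*.$$
This word is in $L(\beta_0)$ exactly when $U\ne V$. So $L(\alpha)\subseteq L(\beta_0)$ holds exactly when the instance has no solution. ∎

## 6 Inclusion is decidable when one side has no label

Both reductions need long references on both sides. We now show that a regular left-hand side rules out long references on the right. The reason is that a deterministic rewb cannot decline a reference, so it cannot accept a continuation shorter than the referenced value.

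For a rewb $\beta$, let $L_N(\beta)$ be the set of outputs of those ref-words in which every reference outputs at most $N$ letters.

**Lemma 12** (see Appendix D).

- *(a) $L_N(\beta)$ is effectively regular.*
- *(b) Let $\beta$ be deterministic, and let $R\subseteq L(\beta)$ be accepted by a deterministic finite automaton with $N$ states. In every ref-word of $\beta$ whose output is in $R$, every reference outputs at most $N$ letters.*

**Theorem 13.** *The inclusion $L(\alpha)\subseteq L(\beta)$ is decidable if $\beta$ is a $0$-rewb. It is also decidable if $\alpha$ is a $0$-rewb and $\beta$ is deterministic.*

**Proof.** In the first case, $L(\alpha)\setminus L(\beta)$ is effectively indexed by Theorem 6, so its emptiness is decidable.

In the second case, let $N$ be the number of states of a deterministic automaton for $L(\alpha)$. By Lemma 12(b), $L(\alpha)\subseteq L(\beta)$ holds exactly when $L(\alpha)\subseteq L_N(\beta)$. The latter is an inclusion of regular languages by Lemma 12(a). ∎

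**Corollary 14.** *It is decidable whether a deterministic rewb describes a regular language.*

**Proof.** Let $\mathcal V$ be the set of words output by single references in the ref-words of $\beta$. If $\mathcal V$ is finite, then $L(\beta)=L_N(\beta)$ for some $N$, so $L(\beta)$ is regular. If $L(\beta)$ is regular, then $\mathcal V$ is finite by Lemma 12(b) with $R=L(\beta)$.

Take a new letter $\#$ and replace each $\backslash i$ in $\beta$ by $(\backslash i+\#\,\backslash i\,\#)$. Then $\mathcal V$ is the set of factors that occur between the first two $\#$'s in words of the new language. By Theorem 6, $\mathcal V$ is effectively indexed, so its finiteness is decidable. ∎

## 7 Universality is undecidable over one letter

We now drop determinism and take $\Sigma=\{a\}$. The natural plan is to encode binary words as numbers and compute these numbers with captured references. The difficulty is that a rewb cannot compute silently: everything it captures is also output. In Section 5, separators let $\beta_0$ skip the intermediate values. Over one letter they are added to the result.

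We solve this by storing each number together with its bitwise complement. The length of the intermediate output then depends only on the number of steps, and it supplies the leading digit of the result.

Consider the four *instructions* $\mathsf L_0,\mathsf L_1,\mathsf R_0,\mathsf R_1$. For a digit $c$, the instruction $\mathsf L_c$ prepends $c$ to a word and $\mathsf R_c$ appends it. For a set $\mathcal C$ of instruction sequences, let $K(\mathcal C)\subseteq\{0,1\}^*$ be the set of words that they build from $\varepsilon$. Let $\mathrm{bin}(N)$ be the binary expansion of $N$, most significant digit first.

**Lemma 15.** *From a nonempty regular set $\mathcal C$ of instruction sequences, one can construct a $4$-rewb over $\{a\}$ that describes*
$$\{a^N\mid\mathrm{bin}(N+2)\in1\{0,1\}\,K(\mathcal C)\}.$$

**Proof.** Append a final instruction $\mathsf F$ to every sequence in $\mathcal C$, and tag each instruction with the parity of its position. The resulting set is regular and nonempty, so we can take a regular expression for it.

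An instruction at an odd position reads the labels $(x,y)=(1,2)$ and writes $(x',y')=(3,4)$. At an even position the two pairs are exchanged. Writing $D=\backslash x\,\backslash y\,a$, we substitute the following for the tagged instructions:
$$\begin{aligned}
\mathsf L_0&\mapsto(_{x'}\backslash x)_{x'}\,(_{y'}\backslash y\,D)_{y'}\,a,&
\mathsf R_0&\mapsto(_{x'}\backslash x\,\backslash x)_{x'}\,(_{y'}\backslash y\,\backslash y\,a)_{y'}\,a,\\
\mathsf L_1&\mapsto(_{x'}\backslash x\,D)_{x'}\,(_{y'}\backslash y)_{y'}\,a,&
\mathsf R_1&\mapsto(_{x'}\backslash x\,\backslash x\,a)_{x'}\,(_{y'}\backslash y\,\backslash y)_{y'}\,a,\\
\mathsf F&\mapsto\backslash x\,(\varepsilon+D).
\end{aligned}$$

Let $z$ be the word built by the first $i$ instructions, and let $\langle z\rangle$ be its binary value. We claim that the two labels read by the next instruction have values of lengths $\langle z\rangle$ and $2^i-1-\langle z\rangle$. The second number is the value of the bitwise complement of $z$.

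The claim holds for $i=0$. If it holds for $i$, then $D$ outputs $2^i$ letters. Prepending $1$ to a word of length $i$ adds $2^i$ to its value, and prepending $0$ adds nothing. Appending $c$ doubles the value and adds $c$. Applying this to $z$ and to its complement gives the claim for $i+1$.

The $i$-th instruction outputs the two new values and one more letter, which is $2^i$ letters in all. If the sequence builds a word $z$ of length $n$, then $\mathsf F$ outputs $\langle z\rangle+c\,2^n$ letters, where $c\in\{0,1\}$ is chosen freely. The total is
$$N=(2^{n+1}-2)+c\,2^n+\langle z\rangle,$$
which says that $\mathrm{bin}(N+2)=1cz$. ∎

**Lemma 16.** *From a PCP instance one can construct a nonempty regular set $\mathcal C$ such that $K(\mathcal C)=\{0,1\}^*$ if the instance has no solution, and $K(\mathcal C)$ is not regular otherwise* (see Appendix E).

**Theorem 17.** *For $4$-rewbs over $\{a\}$, universality, cofiniteness and regularity are undecidable. Hence so are inclusion and equivalence.*

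**Proof.** Apply Lemma 15 to the set $\mathcal C$ of Lemma 16, and let $L$ be the language obtained.

If the instance has no solution, then $L=a^*$, because every number $N+2$ has at least two binary digits.

If it has a solution, then $L$ is not regular. Indeed, the lengths of a regular unary language form an ultimately periodic set. The words $\mathrm{bin}(N+2)$ with $a^N\in L$ would then form a regular language. Its left quotient by $10$ is $K(\mathcal C)$, which is not regular. In particular, $L$ is neither cofinite nor equal to $a^*$. ∎

Theorem 6 transfers this to grammars. We do not claim that the following consequence is new, since grammars can compute silently.

**Corollary 18.** *Universality is undecidable for indexed grammars over one letter.*

## 8 Conclusions

| labels in $\alpha$ | $\beta$: no label | $\beta$: one label | $\beta$: two or more labels |
|---|---|---|---|
| none | decidable (Thm. 13) | decidable (Thm. 13) | decidable (Thm. 13) |
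| one to five | decidable (Thm. 13) | not settled here | undecidable (Thm. 8) |
| six or more | decidable (Thm. 13) | undecidable (Thm. 11) | undecidable (Thm. 8) |

*Table 1. The problem $L(\alpha)\subseteq L(\beta)$ for deterministic rewbs.*

We have shown that determinism does not make inclusion of rewbs decidable, even when one side is fixed and has a single capture (Theorems 8 and 11). Removing that capture restores decidability (Theorem 13). We have also shown that a one-letter alphabet does not make the basic problems for rewbs decidable (Theorem 17).

Two cases are left for future work. The first is the middle cell of Table 1. The second is the one-letter case without a captured reference, since Lemma 15 depends on such references. A decision procedure for cofiniteness in that case would have to deal with questions about primes. For example, $(_1aaa^*)_1\,\backslash1\,(\backslash1)^*\,(\varepsilon+aa)$ matches $a^N$ exactly when $N$ or $N-2$ is composite. Its language is cofinite exactly when there are finitely many twin primes.

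## A Proof of Lemma 5

We show by induction that any two distinct marked ref-words of a plain rewb *separate*. This means that, after a common sequence of steps, one continues with a step ending in the letter $a$ and the other with a step ending in the letter $b$. Separation is preserved when a common prefix is prepended and arbitrary suffixes are appended.

- A rewb $\Lambda$ has only one ref-word.
- For $PP'$, use the first factor if the two ref-words differ there, and the second factor otherwise.
- For $aP+bP'$, ref-words from different alternatives separate at the first step. Ref-words from the same alternative separate by induction.
- For $(aP)^*b$, compare the ref-words iteration by iteration. At the first difference, either one reads $a$ and the other exits with $b$, or both read $a$ and use different ref-words of $P$.
- For $(_i\,a^*)_i\,b$, let the ref-words have $m<m'$ letters $a$. After $m$ steps, the first continues with a step ending in $b$ and the second with a step ending in $a$.

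Thus, where two ref-words first differ, both have a further step, and these steps end in different letters. Both conditions of Definition 3 follow. ∎

## B Proof of Lemma 7

Fix a deterministic two-counter machine for which halting from a given configuration is undecidable [12]. Each of its moves depends only on the state and on which counters are zero, and changes at most one counter by one.

Number the states $1,\dots,s-1$ and put $d=6s$. Encode a configuration $(q,c_1,c_2)$ by $x=sz+q$, where $z=2^{c_1}3^{c_2}$. Write $z=6y+z_0$ with $0\le z_0<6$. Then $x=dy+r$ with $r=sz_0+q$.

The residue $r$ determines $q$ and whether $z$ is divisible by $2$ and by $3$. If $q$ is not halting, $r$ therefore determines the next state $q'$ and the factor $\phi\in\{1,2,3,\frac12,\frac13\}$ by which $z$ is multiplied. Both $6\phi$ and $\phi z_0$ are natural numbers. The next configuration is encoded by
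$$(6s\phi)\,y+(s\phi z_0+q'),$$
and this defines $m_r$ and $e_r$.

Let $H$ consist of the residues $sz_0+q$ with $q$ halting. For these and all remaining residues, including $0$, put $m_r=e_r=0$. The machine halts from the configuration encoded by $x_0$ exactly when some iterate of $x_0$ has its residue in $H$. ∎

## C Proofs of Lemmas 9 and 10

**Proof of Lemma 9.** In both expressions, the first reference reads $a^{n-c}$ and leaves $a^cb$ of the first block.

(a) The factor $C_j$ captures $a^c$. The second reference then leaves $a^{n-c}b$ of the second block.

If $m\le n-c$, then $Y_m$ reads $m$ letters $a$ and captures $a^{n-c-m}$, so the counter becomes $c+m$. Otherwise $Y_m$ meets $b$ before reaching $Y_0$ and captures $\varepsilon$, so the counter becomes $n$.

(b) If $c<m$, then $X_0$ reads $a^c$ and takes the second alternative of $X_c$. It reads $b$, skips the second block, and continues with $Q_c$. No capture is made.

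If $c\ge m$, then $X_0$ reads $a^m$ and reaches $X_m$, which captures $a^{c-m}$. In the second block it refers to this value and captures the remaining $a^{n-(c-m)}$. The counter becomes $c-m$, and $P$ follows. ∎

**Proof of Lemma 10.** By Lemma 9, each iteration of the first loop reads $aB^4$. It subtracts $d$ from counter 1 and adds $1$ to counter 2 if counter 1 is at least $d$, and otherwise changes nothing. Counter 2 never exceeds $y\le n$, so these additions are exact.

After $k$ iterations the counters are $(x-dk',k')$, where $k'=\min(k,y)$. The expression then reads $bB^2$. It continues with $W_0$ if $k<y$. If $k\ge y$, it continues with $W_r$, and the counters are $(r,y)$.

Suppose that $k\ge y$ and $r\in H$. Then $n\ge x\ge r\ge1$, so the next block begins with $a$. Since $W_r=b$, the match fails. This proves (a).

Now consider any $W_i$ with $i\notin H$, started with counter 2 equal to $y'$ on the input $B^3(aB^4)^l\,b\,B^4$. It reads $B^3$ and sets counter 1 to $\min(e_i,n)$. With $l'=\min(l,y')$, its loop reads $(aB^4)^l$ and leaves the counters
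$$\bigl(\min(e_i+m_il',\,n),\ y'-l'\bigr).$$
The last factor reads $bB^4$. It resets both counters if $l<y'$, and changes nothing otherwise.

So $W_i$ reads the whole of this input. It ends with $(\min(m_iy'+e_i,n),0)$ if $l\ge y'$, and with $(0,0)$ if not. For $i=0$ the result is $(0,0)$ in both cases, which covers $k<y$. Taking $i=r$ and $y'=y$ covers $k\ge y$. This proves (b). ∎

## D Proof of Lemma 12

(a) A finite automaton with $\varepsilon$-moves follows an automaton for the ref-words of $\beta$ and keeps one slot per label. The slot holds the value of the label or, while a capture with that label is open, the output since it was opened. One slot suffices because no reference $i$ occurs inside a capture $i$.

A word longer than $N$ is replaced by a symbol $\top$, which remains until the label is captured again. For a reference, the automaton reads the stored word from the input, and blocks if the slot holds $\top$. It accepts exactly $L_N(\beta)$.

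(b) Let $\sigma$ be a marked ref-word with output in $R$. Let $\pi$ be a prefix of $\sigma$ consisting of steps and ending in a reference that outputs $v\ne\varepsilon$. Write $uv$ for the output of $\pi$.

Some nonempty word extends $u$ to a word of $R$. Hence $uz\in R$ for some $z$ with $1\le|z|\le N$. Since $R\subseteq L(\beta)$, there is a marked ref-word $\sigma'$ with output $uz$.

We claim that $\sigma'$ begins with $\pi$. Otherwise, let $\pi_0$ be the longest common sequence of initial steps of $\pi$ and $\sigma'$, and let $\gamma\chi$ be the next step of $\pi$. The output of $\pi_0$ is a prefix of $u$. Since $z\ne\varepsilon$, the ref-word $\sigma'$ also has a next step $\gamma'\chi'$.

If $\chi$ or $\chi'$ is a reference, the two steps are equal by Definition 3(i). If both are letters, then $\chi$ comes before the last step of $\pi$, so both are the same letter of $u$. Again the steps are equal. This contradicts the choice of $\pi_0$.

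Thus $uv$ is a prefix of $uz$, and $|v|\le N$. ∎

## E Proof of Lemma 16

Let $E=\{\mathtt e_1,\dots,\mathtt e_r\}$ be new letters, and let $J=E^+\#\{1,2\}^*$. Put
$$I_u=\{\mathtt e_{i_n}\cdots\mathtt e_{i_1}\#\,u_{i_1}\cdots u_{i_n}\mid n\ge1\},$$
define $I_v$ in the same way, and let $I=I_u\cap I_v$.

If the instance has no solution, then $I$ is empty. Otherwise take $x\#y\in I$. Then $x^j\#y^{j'}\in I$ exactly when $j=j'$, for $j,j'\ge1$, so $I$ is not regular.

The words of $J\setminus I_u$ are exactly those built as follows. Start with $\#$. Any number of times, prepend some $\mathtt e_i$ and append $u_i$. Then do one of the following.

- Prepend some $\mathtt e_i$ and append a word of length $|u_i|$ other than $u_i$. Then prepend any word of $E^*$ and append any word of $\{1,2\}^*$.
- Prepend some $\mathtt e_i$ and append a word shorter than $u_i$. Then prepend any word of $E^*$.
- If at least one letter of $E$ has been written, append a nonempty word over $\{1,2\}$.

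This procedure has finite control, and the same holds for $J\setminus I_v$.

Let $h$ encode the letters of $E\cup\{\#,1,2\}$ by distinct binary words of equal length. Then
$$\{0,1\}^*\setminus h(I)=\bigl(\{0,1\}^*\setminus h(J)\bigr)\ \cup\ h(J\setminus I_u)\ \cup\ h(J\setminus I_v).$$
The first set on the right is regular and contains $\varepsilon$, so it is built by a nonempty regular set of sequences of appending instructions. The other two are built by the procedures above, writing code words digit by digit.

Let $\mathcal C$ be the union of these three regular sets of instruction sequences. Then $K(\mathcal C)=\{0,1\}^*\setminus h(I)$. This is $\{0,1\}^*$ if the instance has no solution. Otherwise it is not regular, because $I=h^{-1}(h(I))$ is not. ∎
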